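\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{enumitem}

\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title[A diagonal argument for uniformly recurrent subgroups]{A diagonal argument for uniformly recurrent subgroups of groups of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Boudec and Matte Bon showed that the non-trivial uniformly recurrent subgroups of a group of homeomorphisms inherit non-amenability, and several other properties, from its rigid stabilizers. We prove this by a diagonal argument of a few lines. B.~H.~Neumann's covering lemma, on which the earlier proofs rest, is not needed, and neither is any passage to a finite index subgroup. Adding the pigeonhole principle, we also obtain a short proof of their commutator lemma for confined subgroups.
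\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group. Its subgroups form a closed subset $\sub(G)$ of $\{0,1\}^G$, called the Chabauty space, and conjugation defines an action of $G$ on this compact space. The minimal non-empty closed invariant subsets are the \textbf{uniformly recurrent subgroups} (URS's) of Glasner and Weiss \cite{GW}. We write $1$ and $G$ for the URS's whose only member is respectively the trivial subgroup and $G$, and we call the first one trivial. A subgroup is \textbf{confined} if the trivial subgroup is not in the closure of its conjugacy class.

\subsection{Rigid stabilizers}

Suppose that $G$ is a group of homeomorphisms of a space $X$. For $U\subset X$, the elements of $G$ that move no point outside $U$ form the \textbf{rigid stabilizer} $G_U$. The purpose of this note is to give a simpler proof of the main theorem of \cite{LBMB18}.

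\begin{thm}[{Le Boudec--Matte Bon \cite[Theorem 1.1]{LBMB18}}]\label{thm-main}
Let $X$ be a Hausdorff space and $G$ a group of homeomorphisms of $X$. Let $(\mathcal Q)$ be one of the following properties: being non-amenable, containing a non-abelian free group, not being elementary amenable, not being virtually solvable, not being locally finite. If $G_U$ has $(\mathcal Q)$ for all non-empty open $U\subset X$, then so does each member of each non-trivial URS of $G$.
\end{thm}

In \cite{LBMB18} the group is countable, and the theorem is derived from a more general one \cite[Theorem 3.5]{LBMB18}: every confined subgroup $H$ has a finite index subgroup of some $G_U$ as a subquotient. Our argument needs no countability, and it exhibits $G_U$ itself as a subquotient of $H$ (Theorem~\ref{thm-subquotient}).

\subsection{Consequence for $C^\ast$-simplicity}

Kennedy \cite{Ken} proved that a countable group is \textbf{$C^\ast$-simple}, meaning that its reduced $C^\ast$-algebra is simple, exactly when $1$ is its only URS consisting of amenable subgroups. Theorem~\ref{thm-main} therefore gives the criterion which is applied in \cite{LBMB18} to Thompson's groups, piecewise projective groups, branch groups and topological full groups.

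\begin{cor}[{\cite[Corollary 1.3]{LBMB18}}]
A countable group of homeomorphisms of a Hausdorff space is $C^\ast$-simple as soon as no non-empty open set has an amenable rigid stabilizer.
\end{cor}

\subsection{The commutator lemma and extreme boundaries}

The same method proves a stronger result, which Le Boudec and Matte Bon obtained later. Here $K'$ denotes the derived subgroup of a group $K$.

\begin{thm}[{\cite[Theorem 1.1]{LBMB23}}]\label{thm-comm}
Let $X$ be a Hausdorff space and $G$ a group of homeomorphisms of $X$. Every confined subgroup of $G$ contains $G_U'$ for some non-empty open $U\subset X$.
\end{thm}

Versions with a finite index subgroup in place of $G_U$ had been proved for extremely proximal actions \cite[Theorem 3.10]{LBMB18} and for minimal proximal actions \cite{MB}. An analogue for invariant random subgroups is due to Zheng \cite{Zheng}.

For completeness we also deduce the classification theorem of \cite{LBMB18}. The terminology is recalled in \S\ref{subsec-extreme}.

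\begin{thm}[{compare \cite[Theorem 1.2]{LBMB18}}]\label{thm-three}
Consider a faithful action of a countable group $G$ on a compact Hausdorff space $X$ such that:
\begin{enumerate}[label=(\roman*)]
\item the action is minimal and extremely proximal;
\item the open sets $U$ for which $G_U$ is perfect form a basis of $X$;
\item each point stabilizer is a maximal subgroup.
\end{enumerate}
Then every URS of $G$ is equal to $1$, to $G$, or to the stabilizer URS $\Sc_G(X)$.
\end{thm}

\subsection{Comparison with earlier proofs}

If $H$ is confined, there are $g_1,\dots,g_r\neq 1$ such that each element of $G$ conjugates some $g_i$ into $H$. The proof of \cite[Proposition 3.8]{LBMB18} picks small disjoint open sets $U_i$ displaced by the $g_i$, and covers the group $L=G_{U_1}\times\dots\times G_{U_r}$ by the sets $Y_i$ of elements that conjugate $g_i$ into $H$. It then enlarges each $Y_i$ to a coset and applies Neumann's lemma \cite{Neu}, by which one of the cosets in a finite covering of a group belongs to a subgroup of finite index. That subgroup is projected to a factor of $L$, and its generators are compared with elements of $H$. Neumann's lemma is used again in \cite{MB}. The proof of Theorem~\ref{thm-comm} in \cite{LBMB23} builds on the same argument, and also requires the triviality of the FC-centers of rigid stabilizers and a separate treatment of elements of order two.

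From \cite[Lemmas 3.1 and 3.9]{LBMB18} we keep the sets $U_i$, the group $L$, and the idea of comparing two conjugates of $g_i$ on $U_i$. Our observation is that the covering theory can be left out. For $s\in L$, the restriction of $s^{-1}g_is$ to $U_i$ depends only on the $i$-th coordinate of $s$. So each coordinate can be used, independently of the others, to keep one $g_i$ out of $H$, and for some $i$ this attempt has to fail. That failure is the theorem.

The closest precedent that we know for this step is \cite[Lemma 3.5]{CLBMB}. There rigid stabilizers are assumed to act minimally, and a product of disjointly supported elements moves the fixed points of a subgroup into prescribed open sets, thereby conjugating it away from a confining set. Only the proofs in this note are claimed to be new. In particular, the removal of the finite index from \cite[Theorem 3.5]{LBMB18}, and of the hypothesis on finite quotients from \cite[Theorem 1.2]{LBMB18}, can also be obtained from \cite{LBMB23}.

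\subsection*{Organization}

Section~\ref{sec-prelim} fixes notation and chooses the open sets. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}, with no appeal to outside results. Section~\ref{sec-comm} is not needed for that proof; it treats Theorems~\ref{thm-comm} and~\ref{thm-three}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and terminology}

From now on $X$ is a Hausdorff space and $G$ is a group of homeomorphisms of $X$, acting on the left. Elements of $G_Y$ are said to be \textbf{supported in} $Y$. They preserve $Y$, and they commute with every element that fixes $Y$ pointwise. A \textbf{subquotient} of a group is a quotient of one of its subgroups.

The sets $\{K\in\sub(G) : K\cap P=\varnothing\}$, with $P\subset G\setminus\{1\}$ finite, are the basic neighbourhoods of the trivial subgroup. Thus $H$ is confined if and only if there is such a set $P$ with
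\[
s^{-1}Ps\cap H\neq\varnothing\qquad\text{for all } s\in G.
\]
We then call $P$ a \textbf{confining set} for $H$.

\subsection{Displaced open sets}

The next lemma is a variant of \cite[Lemma 3.1]{LBMB18}. The condition on the inverses will only be used in Section~\ref{sec-comm}.

\begin{lemma}\label{lem-open}
Suppose that $X$ has no isolated point, and let $g_1,\dots,g_r\in G\setminus\{1\}$. There are pairwise disjoint non-empty open sets $U_1,\dots,U_r$ with $g_i^{\pm1}(U_i)\cap U_j=\varnothing$ for all $i,j$.
\end{lemma}

\begin{proof}
The set of points moved by $g_i$ is open and non-empty, hence infinite. So we can choose successively $x_1,\dots,x_r$, with $x_i$ moved by $g_i$ and lying outside the finite set $\{x_j,\ g_k^{\pm1}x_j : j<i,\ k\le r\}$. Then $x_i\ne x_j$ for $i\neq j$, and $g_i^{\pm1}x_i\neq x_j$ for all $i,j$. As $X$ is Hausdorff and these conditions are finite in number, small enough open neighbourhoods $U_i$ of the $x_i$ are as required.
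\end{proof}

\section{From rigid stabilizers to confined subgroups}\label{sec-main}

\begin{thm}\label{thm-subquotient}
If $H\le G$ is confined, there is a non-empty open set $U\subset X$ such that every element of $G_U$ agrees on $U$ with an element of $H$. In particular $G_U$ is a subquotient of $H$.
\end{thm}

Let us first see why this implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By minimality, a non-trivial URS does not contain the trivial subgroup. Since it is closed and invariant, each of its members $H$ is confined, and so has some $G_U$ as a subquotient. In all five cases the class of groups without $(\mathcal Q)$ is closed under taking subgroups and quotients. As $G_U$ has $(\mathcal Q)$, so does $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-subquotient}]
If $X$ has an isolated point $x$, take $U=\{x\}$, for which $G_U$ is trivial. Otherwise let $\{g_1,\dots,g_r\}$ be a confining set for $H$, and let $U_1,\dots,U_r$ be given by Lemma~\ref{lem-open}. A product $s=s_1\cdots s_r$ with $s_j\in G_{U_j}$ acts as $s_i$ on $U_i$ and as the identity on $g_i(U_i)$. Hence
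\begin{equation}\label{eq-key}
s^{-1}g_is=g_is_i\quad\text{on } U_i .
\end{equation}

Suppose that for every $i$ we could find $s_i\in G_{U_i}$ such that $g_is_i$ agrees on $U_i$ with no element of $H$. By \eqref{eq-key}, none of the elements $s^{-1}g_is$ would then lie in $H$, which is impossible for a confining set.

So for some $i$, writing $g=g_i$ and $U=U_i$, the following holds: for every $\gamma\in G_U$ there is $h_\gamma\in H$ that agrees with $g\gamma$ on $U$. For $x\in U$ we have $\gamma x\in U$, and therefore $h_\gamma x=g\gamma x=h_1\gamma x$. Thus $h_1^{-1}h_\gamma\in H$ agrees with $\gamma$ on $U$.

Finally, the elements of $H$ that agree on $U$ with an element of $G_U$ form a subgroup, and restriction to $U$ maps this subgroup homomorphically onto $G_U$.
\end{proof}

\section{Further applications of the argument}\label{sec-comm}

\subsection{The commutator lemma}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. If $g(V)\cap V=\varnothing$ and $a\in G_V$, then
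\begin{equation}\label{eq-comm}
[g,a]=(a^{-1})^g\,a,
\end{equation}
and the two factors are supported in the disjoint sets $g^{-1}(V)$ and $V$. The following is a form of the classical commutator trick, which goes back at least to Higman \cite{Hig}.

\begin{lemma}\label{lem-higman}
Let $g\in G$ and $V\subset X$ satisfy $g(V)\cap V=\varnothing$. Any subgroup containing $[g,a]$ for all $a\in G_V$ contains $G_V'$.
\end{lemma}

\begin{proof}
For $a,b\in G_V$, formula \eqref{eq-comm} gives
\[
[g,ba]^{-1}[g,a][g,b]=(ba\,a^{-1}b^{-1})^g\,(ba)^{-1}ab=[a,b].\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm-comm} we run the diagonal argument on slightly larger sets. The coordinates in which it fails are then used for a count, the one familiar from hat-guessing puzzles.

\begin{proof}[Proof of Theorem~\ref{thm-comm}]
Let $H$ be confined. We may assume that $G_U'\neq1$ for all non-empty open $U$, since otherwise there is nothing to prove. Then $X$ has no isolated point. Each such $U$ thus contains arbitrarily many disjoint non-empty open sets, and so $G_U$ is infinite.

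Take a confining set $\{g_1,\dots,g_r\}$ and open sets $U_i$ as in Lemma~\ref{lem-open}, and put $Z_i=U_i\cup g_i^{-1}(U_i)$. For $s=s_1\cdots s_r$ with $s_j\in G_{U_j}$ we have
\begin{equation}\label{eq-key2}
g_i^{s}=g_i^{s_i}\quad\text{on } Z_i,
\end{equation}
because both sides equal $g_is_i$ on $U_i$ and $s_i^{-1}g_i$ on $g_i^{-1}(U_i)$.

\smallskip
\emph{Step 1: choosing the index.} Call $i$ \emph{good} if, for every $\gamma\in G_{U_i}$, the element $g_i^\gamma$ agrees on $Z_i$ with an element of $H$. If $i$ is good, let $S_i$ be any set of $r+1$ elements of $G_{U_i}$. If not, let $S_i$ consist of a single $\gamma\in G_{U_i}$ for which the condition fails. Identify $S=S_1\times\dots\times S_r$ with the set of products $s_1\cdots s_r$. It is covered by the sets $Y_i=\{s\in S: g_i^s\in H\}$, so $|Y_i|\ge|S|/r$ for some $i$. This $i$ is good, as otherwise $Y_i$ would be empty by \eqref{eq-key2}. We write $g,U,Z$ for $g_i,U_i,Z_i$.

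There are only $|S|/(r+1)$ ways to choose the coordinates other than the $i$-th. Hence $Y_i$ contains two elements $t$ and $tu$ with $1\neq u\in G_U$. Set
\[
c=[g^t,u]=(g^t)^{-1}g^{tu}\in H .
\]
Since $(g^t)^{-1}(U)=g^{-1}(U)$, formula \eqref{eq-comm} shows that $c$ is supported in $Z$ and agrees with $u$ on $U$. In particular $c$ belongs to $N=H\cap G_Z$.

\smallskip
\emph{Step 2: the elements $[g,\gamma]$, $\gamma\in G_U$, normalize $N$.} As $i$ is good, there is $h_\gamma\in H$ that agrees on $Z$ with $g^\gamma=g[g,\gamma]$. By \eqref{eq-comm}, $[g,\gamma]$ is supported in $Z$. As in the proof of Theorem~\ref{thm-subquotient}, it follows that $k=h_1^{-1}h_\gamma\in H$ agrees with $[g,\gamma]$ on $Z$. Then $k[g,\gamma]^{-1}$ fixes $Z$ pointwise, so for $n\in N$ we get $n^{[g,\gamma]}=n^k\in H\cap G_Z$. Likewise $n^{[g,\gamma]^{-1}}=n^{k^{-1}}\in N$, which proves the claim. Lemma~\ref{lem-higman}, applied to the normalizer of $N$, now shows that $G_U'$ normalizes $N$.

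\smallskip
\emph{Step 3: conclusion.} Choose a non-empty open $V\subset U$ with $u(V)\cap V=\varnothing$, and $1\neq a\in G_V'$. By Step 2, $d=[c,a]=c^{-1}c^a$ lies in $N$. Since $c$ agrees with $u$ on $U$, formula \eqref{eq-comm} shows that $d$ is non-trivial and supported in $u^{-1}(V)\cup V\subset U$.

For $\gamma\in G_U$, the element $(\gamma^{-1})^g$ is supported outside $U$ and thus commutes with $d$. Hence $d^\gamma=d^{[g,\gamma]}\in N$, and so $[d,\gamma]\in H$. Choose a non-empty open $W\subset U$ with $d(W)\cap W=\varnothing$. By Lemma~\ref{lem-higman}, $H$ contains $G_W'$.
\end{proof}

\subsection{Case of an extreme boundary}\label{subsec-extreme}

Let $G$ be countable and $X$ compact. When $G\acts X$ is minimal, the \textbf{stabilizer URS} $\Sc_G(X)$ is the unique URS contained in the closure of the set of point stabilizers $G_x$ (see \cite{GW} and \cite[Section 2]{LBMB18}). The action is \textbf{extremely proximal} if each closed set $C\neq X$ can be sent by elements of $G$ into every neighbourhood of some point. If it is also minimal, then $C$ can be sent into any non-empty open set, since a translate of that set contains the point in question.

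\begin{proof}[Proof of Theorem~\ref{thm-three}]
We follow \cite[\S 3.3]{LBMB18}. By Baire's theorem there is a point $x$ outside the boundaries of all the fixed point sets $\fix(g)$, $g\in G$. Every element of $G_x$ then fixes a neighbourhood of $x$ pointwise.

Let $\Hc$ be a non-trivial URS and $H\in\Hc$. By Theorem~\ref{thm-comm} and (ii), $H$ contains $G_U$ for some non-empty open $U$. A finite set $F\subset G_x$ fixes pointwise an open neighbourhood $W$ of $x$, and by (i) there is $g\in G$ with $g(X\setminus W)\subset U$. Then $gFg^{-1}\subset G_U\le H$, so $F$ is contained in the member $g^{-1}Hg$ of $\Hc$. By compactness some $K\in\Hc$ contains $G_x$, and by (iii) either $K=G$ or $K=G_x$. As $\Hc$ is the closure of the conjugacy class of $K$, we get $\Hc=G$ in the first case and $\Hc=\Sc_G(X)$ in the second.
\end{proof}

\end{document}
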